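\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\eps}{\varepsilon}
\newcommand{\sC}{\mathsf C}\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}\newcommand{\cS}{\mathscr S}
\newcommand{\cH}{\mathcal H}\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}\newcommand{\cV}{\mathcal V}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Pfin}{\Psi_{\mathrm{fin}}}\newcommand{\Prap}{\Psi_{\mathrm{rap}}}
\newcommand{\Pres}{\Psi_{\mathrm{res}}}
\newcommand{\dist}{\operatorname{dist}}
\title{Calder\'on Projectors for General Singular Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
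\begin{document}

\begin{abstract}
Seeley showed that the boundary data of the solutions of an elliptic equation on a smooth compact manifold with boundary form the range of a pseudodifferential projection. Fritzsch, Grieser and Schrohe extended this to fibred cusps. We construct such Calder\'on projectors for all singularities that can be described by a complete metric of bounded geometry, assuming unique continuation for the limit operators. The kernel decays faster than every exponential, so one projector serves all weights.

For a bounded semialgebraic domain without inward needles this yields a projector for every elliptic operator with smooth coefficients. The condition on the domain is also necessary. For b-operators, edge operators and operators on other Lie manifolds with a double space, the projector lies in the small calculus, whatever the indicial roots are. The proof replaces the invertible extension by an iterated Runge approximation.
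\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P$ be an elliptic differential operator of order $m\geq1$ on a manifold $X$ with boundary $Y$. Given a vector field $\nu$ transversal to $Y$, put $D_\nu=-i\nabla_\nu$ and
\[
\gamma u=(u_{|Y},D_\nu u_{|Y},\dots,D_\nu^{m-1}u_{|Y}).
\]
A Calder\'on projector is a projection onto $\{\gamma u:Pu=0\}$. For smooth compact $X$, Calder\'on \cite{Cal} and Seeley \cite{See} found one that is a pseudodifferential operator ($\Psi$DO). It reduces boundary value problems for $P$ to equations on $Y$.

When the boundary is singular, one wants to control the kernel of the projector uniformly near the singular set. Fritzsch, Grieser and Schrohe \cite{FGS} achieved this for fibred cusps, and they proposed their work as a basis for treating other singularities; see also the survey \cite{GSV}. Like Seeley, they extend $P$ across $Y$ to an invertible operator. They then use that the small $\phi$-calculus \cite{MM} contains its inverses. This property fails already at a conical point, where the decay of the inverse is limited by indicial roots. For a general algebraic singularity there are, moreover, many different model problems to be inverted.

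In this paper we give a construction that avoids both difficulties. It applies, for example, to
\begin{enumerate}
\item every elliptic system with smooth coefficients on a bounded semialgebraic domain without inward needles; the domain may have corners of any depth and outward cusps of any order, and it may lie between bodies that touch to any order along any set;
\item Laplace and Dirac operators on cones and edges whose links are connected and have boundary, including the half-space with its structure at infinity;
\item Laplace and Dirac operators on any manifold with boundary of bounded geometry and finite width.
\end{enumerate}
Indicial roots never appear: the same projector works in all weighted spaces.

Besides \cite{FGS}, the closest earlier work concerns Dirac operators with multi-cylindrical end boundaries \cite{LP}, elliptic boundary problems with polycylindrical ends \cite{Kra}, and Calder\'on projectors for Wick rotated Klein--Gordon operators \cite{GW}. Boundary conditions on non-compact boundaries are studied in \cite{GN,BB,Lyk}. The use of bounded geometry and finite width for singular domains is taken from Ammann, Gro\ss e and Nistor \cite{AGN1,AGN2}.

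\subsection{Main theorems}

\subsubsection*{Bounded geometry}
Let $M$ be a connected Riemannian manifold without boundary and of bounded geometry, with distance $d$ and base point $o$. We write $C_b^\infty$ for sections all of whose covariant derivatives are bounded. A \textbf{domain of bounded geometry} is a set $X=\{t\geq0\}\subset M$, where $t\in C_b^\infty(M;\R)$ and $\nu t=1$ on $\{|t|<1\}$ for some $C_b^\infty$ vector field $\nu$. Its boundary is $Y=\{t=0\}$. The singularities are at infinite distance. We say that $X$ has \textbf{finite width} if $d(\cdot,Y)$ is bounded on $X$.

Throughout, $P$ is a differential operator of order $m$ on $M$ with $C_b^\infty$ coefficients, acting between hermitian bundles of bounded geometry, and uniformly elliptic over $X$. We omit the bundles from the notation.

\subsubsection*{Function spaces and the calculus}
A \textbf{weight} is a smooth $w>0$ with $\nabla\log w\in C_b^\infty$. The exponential of any Lipschitz function is comparable to a weight. Put
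\[
\cF_w=wC_b^\infty,\qquad \cS=\bigcap_w\cF_w,\qquad
\cH_w^s=\bigoplus_{k=0}^{m-1}wH^{s-k-1/2}(Y).
\]
Elements of $\bigcup_w\cF_w$ are called \textbf{tempered}. At a conical point, all powers of the distance to the tip are weights.

Let $\Pfin^k$ denote the uniform classical $\Psi$DOs of order $k$ with finite propagation \cite{Shu}. Let $\Prap^{-\infty}$ be the space of smooth kernels for which all norms
\begin{equation}\label{norms}
\|T\|_k=\sup_{p,q}\ e^{kd(p,q)}\sum_{a,b\leq k}|\nabla_p^a\nabla_q^bT(p,q)|
\end{equation}
are finite. The \textbf{rapid calculus} is $\Prap^k=\Pfin^k+\Prap^{-\infty}$. On $Y$ we use the same definition, with $d$ still the distance of $M$.

\subsubsection*{Shadow solutions and Calder\'on projectors}
An \textbf{$\cF_w$-Calder\'on projector} is a projection in $\cF_w(Y)^m$ onto $\{\gamma u:u\in\cF_w(X),\ Pu=0\}$. Adapting a term from \cite{FGS}, we call a tempered solution of $Pu=0$ on $M$ with support in $X$ a \textbf{shadow solution}. These are the tempered solutions on $X$ with $\gamma u=0$, extended by zero. They form a space $\cN(P)$.

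The role of the normal family is played by the \textbf{limit operators}, the pointed limits of $(M,X,P)$ along sequences in $X$ that tend to infinity; see Section~\ref{ss:limit}. Our hypothesis is:
\begin{equation}\tag{UC}\label{UC}
\text{No limit operator of $P$ or $P^*$ has a non-zero shadow solution.}
\end{equation}
The operators $P$ and $P^*$ themselves may have shadow solutions.

\begin{theorem}\label{main}
Assume \eqref{UC}. Then there is a matrix $\sC=(\sC_{kl})_{k,l=1}^m$ with $\sC_{kl}\in\Prap^{k-l}(Y)$ which has the following properties.
\begin{enumerate}
\item[(i)] For every weight $w$, $\sC$ is an $\cF_w$-Calder\'on projector. For every $s\geq m$ it is a bounded projection in $\cH_w^s$ onto the boundary data of the solutions in $wH^s(X)$.
\item[(ii)] Its principal symbol at $(p,\xi')$ projects onto the boundary data of those solutions of $\sigma_m(P)(p;\xi',D_t)v=0$ that decay as $t\to+\infty$, along the data of those that decay as $t\to-\infty$.
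\item[(iii)] We have $\sC=\gamma\cK$ for a Poisson operator $\cK$ which maps $\cF_w(Y)^m\to\cF_w(X)$ and $\cH_w^s\to wH^s(X)$ for all $w$ and $s\geq m$. It satisfies $P\cK=0$, and $u-\cK\gamma u\in\cN(P)$ for every solution $u$ in these spaces.
\end{enumerate}
\end{theorem}

The projector comes from a fundamental solution, for whose existence \eqref{UC} is the exact condition.

\begin{theorem}\label{fund}
Condition \eqref{UC} holds if and only if $\cN(P)$ and $\cN(P^*)$ are finite dimensional subspaces of $\cS(M)$ and there is $G\in\Prap^{-m}(M)$ such that
\begin{align}
PGf&=f-\Pi'f\ \text{ on }X &&\text{for all }f\in\cS(M),\label{right}\\
GPu&=u-\Pi u &&\text{for all }u\in\cS(M)\text{ supported in }X.\label{left}
\end{align}
Here $\Pi$, $\Pi'$ are the $L^2$-orthogonal projections onto $\cN(P)$, $\cN(P^*)$.
\end{theorem}

\subsubsection*{Algebraic singularities}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded connected open semialgebraic set, and let $\delta=\dist(\cdot,\partial\Omega)$. In Section~\ref{ss:euclid} we attach to $\Omega$ the regular part $Y$ of its boundary and define a function $\rho$, the scale on which $\Omega$ looks smooth. Then $X=\Omega\cup Y$ has bounded geometry for the metric $\rho^{-2}|dx|^2$. We say that $\Omega$ has \textbf{no inward needles} if there are $c,\Lambda>0$ with
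\begin{equation}\label{needle}
\operatorname{vol}_{n-1}\big(\partial\Omega\cap B(x,\Lambda\delta(x))\big)\geq c\,\delta(x)^{n-1}\qquad\text{for all }x\in\Omega.
\end{equation}
Conditions of this form are known from the theory of Hardy inequalities \cite{Leh}.

\begin{theorem}\label{alg}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ has no inward needles.
\item[(b)] For every elliptic system $P$ of any order $m$, with coefficients smooth near $\overline\Omega$, the conclusions of Theorems~\ref{main} and~\ref{fund} hold for $\rho^mP$.
\item[(c)] There is an operator on tempered boundary data which, for every weight $w$, is an $\cF_w$-Calder\'on projector for the Laplacian.
\end{enumerate}
\end{theorem}

As in Seeley's theorem, no unique continuation property is assumed in (b). The factor $\rho^m$ does not change the solutions.

\subsubsection*{The small calculus}
If the singularities are described by a compact manifold with corners, one also wants the kernel to be smooth up to the front faces of the double space. Section~\ref{ss:lie} describes a setting which includes the b-calculus \cite{Mel}, the edge calculus \cite{Maz} and the $\phi$-calculus.

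\begin{theorem}\label{small}
In the setting of Section~\ref{ss:lie}, assume \eqref{UC}. Then $G$ and $\sC$ can be chosen to lie also in the small calculus. That is, their kernels on the double spaces of $M$ and $Y$ are conormal at the diagonal, smooth elsewhere, and vanish to infinite order at the side faces. The normal operators of $\sC$ are Calder\'on projectors for the normal operators of $P$.
\end{theorem}

\subsubsection*{Boundary value problems}
The Dirichlet problem on a cone is Fredholm only for weights outside a discrete set, and its index jumps there. The boundary condition defined by $\sC$ has no exceptional weights.

\begin{corollary}\label{bvp}
Assume \eqref{UC}. Let $w$ be any weight and $s\geq m$.
\begin{enumerate}
\item[(i)] The operator $P:\{u\in wH^s(X):\sC\gamma u=0\}\to wH^{s-m}(X)$ is Fredholm. Its kernel is $\cN(P)$ and its range is the annihilator of $\cN(P^*)$.
\item[(ii)] The solutions of $Pu=0$ in $\cS(X)$ are dense among those in $wH^s(X)$.
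\item[(iii)] Let $B$ be a bounded operator from $\cH_w^s$ to a Banach space. Then $(P,B\gamma)$ is Fredholm on $wH^s(X)$ if and only if $B$ is Fredholm on $\sC\cH_w^s$.
\end{enumerate}
\end{corollary}

\subsubsection*{Scope of the results}
For fibred cusps, \eqref{UC} is stronger than the assumption in \cite{FGS}, since it excludes shadow solutions of exponential growth. In return the kernel decays faster. Remark~\ref{poly} gives a version of Theorems~\ref{main} and~\ref{fund} under their assumption. For domains with needles, Theorem~\ref{alg} does not exclude projectors that work only for particular weights.

\subsection{Outline of the paper}
Section~\ref{s:setting} describes the settings and examples, and Section~\ref{s:outline} explains the method. The central step, the construction of a right inverse in the rapid calculus, is in Section~\ref{s:inverse}. Theorems~\ref{main} and~\ref{fund} and Corollary~\ref{bvp} are proved in Section~\ref{s:cald}, Theorem~\ref{small} in Section~\ref{s:small}, and Theorem~\ref{alg} in Section~\ref{s:alg}. The standard facts (A1)--(A4) that we use are stated in the appendix.

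\section{Setting and Examples}\label{s:setting}

\subsection{Limit operators}\label{ss:limit}
Let $p_j\in X$ with $d(p_j,o)\to\infty$. By Cheeger--Gromov compactness and the Arzel\`a--Ascoli theorem, a subsequence has a pointed limit $(M_\infty,p_\infty,X_\infty,P_\infty)$. This consists of data of the same kind as $(M,X,P)$, except that $Y_\infty$ may be empty. Convergence means that there are embeddings $\iota_j$ into $M$ of open sets exhausting $M_\infty$, with $\iota_j(p_\infty)=p_j$, such that the pull-backs of the metric, the bundles, $t$, $\nu$ and $P$ converge in $C^\infty_{\rm loc}$. After composing $\iota_j$ with diffeomorphisms that tend to the identity, we may assume that $\iota_j^{-1}(X)$ agrees with $X_\infty$ on the domain of $\iota_j$. We call $P_\infty$ a limit operator, as in \cite{RRS}.

If $X$ has finite width, then $Y_\infty\neq\emptyset$. Since $M_\infty$ is connected, every component of $X_\infty$ then meets $Y_\infty$. So \eqref{UC} follows from unique continuation from the boundary for $P_\infty$ and $P_\infty^*$. By Aronszajn's theorem \cite{Aro} this holds for operators of Dirac type and for second order operators with real scalar principal symbol.

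\subsection{Euclidean domains}\label{ss:euclid}
Let $\Omega\subset\R^n$ be any bounded connected open set. Let $\Omega^*$ be its completion in the path metric $d_\Omega$. A \textbf{box} of size $r$ is a subset of $\Omega$ which, in suitable orthonormal coordinates, has the form
\begin{equation}\label{box}
\{(y',y_n):|y'|<r,\ h(y')<y_n<h(y')+r\}.
\end{equation}
We require that the graph of $h$ lie in $\partial\Omega$, that $h(0)=0$, and that $h$ extend holomorphically to the complex ball of radius $r$ with $|h|\leq r$. We regard the graph as a subset of $\Omega^*$ and call the origin the centre of the box. By the Schwarz lemma, a box contains boxes of all smaller sizes with the same centre. The implicit function theorem, applied over the tangent plane, gives:
\begin{enumerate}
\item[$(*)$] If the bound $|h|\leq r$ is weakened to $|h|\leq\Lambda r$, the origin is still the centre of a box of size $c_\Lambda r$.
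\end{enumerate}

For $p\in\Omega^*\setminus\Omega$ let $r(p)$ be the supremum of the sizes of boxes centred at $p$, or $0$ if there is none. Put $Y=\{r>0\}$, $X=\Omega\cup Y$, and
\[
\rho_0(x)=\inf\{r(p)+d_\Omega(x,p):p\in\Omega^*\setminus\Omega\}.
\]
This is a version of the local feature size used in mesh generation. It is $1$-Lipschitz for $d_\Omega$. For small $c$, the points of $\Omega^*\setminus\Omega$ within distance $c\,r(p)$ of $p$ lie on the graph through $p$. By $(*)$ they are centres of boxes of size comparable to $r(p)$. Thus $X$ is a manifold with boundary $Y$, and
\begin{equation}\label{rho}
\rho_0\geq\delta,\qquad c\,r(p)\leq\rho_0(p)\leq r(p)\quad(p\in Y).
\end{equation}

Fix a small $\eps>0$ and let $x\in X$. If $\delta(x)\geq\eps\rho_0(x)$, take a Euclidean ball as chart at $x$. Otherwise a nearest boundary point $p$ has $r(p)\geq(1-\eps)\rho_0(x)$, and we take the coordinates $(y',y_n-h(y'))$ of a box at $p$. In both cases use a piece of size comparable to $\rho_0(x)$, and rescale it to unit size. By the Cauchy estimates these charts have uniformly bounded transition maps. A uniform partition of unity gives a smooth function $\rho$ comparable to $\rho_0$, and $\rho^{-2}|dx|^2$ has bounded geometry with $\rho$ as a weight. By (A4), $X$ is a domain of bounded geometry in its double $M$.

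\begin{lemma}\label{const}
Let $P$ be elliptic with coefficients smooth near $\overline\Omega$. Then $\rho^mP$ is uniformly elliptic with $C_b^\infty$ coefficients. If $X$ has finite width, it satisfies \eqref{UC}.
\end{lemma}

\begin{proof}
The first claim is clear in the charts above. Let $p_j$ tend to infinity in $X$. Passing to a subsequence, the unit balls around the $p_j$ are disjoint and $p_j\to x_0$ in $\overline\Omega$. These balls have Euclidean volume at least $c\rho(p_j)^n$, so $\rho(p_j)\to0$.

The maps $x\mapsto(x-p_j)/\rho(p_j)$ converge, along a subsequence, to an immersion $X_\infty\to\R^n$. In the resulting coordinates the limit operator is a positive function times $\sigma_m(P)(x_0,D)$. Its adjoint also has constant coefficients, up to positive factors on both sides. Near $Y_\infty$ a shadow solution extends by zero to a solution on an open subset of $\R^n$. By analyticity it vanishes on every component of $X_\infty$ that meets $Y_\infty$, hence everywhere.
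\end{proof}

\subsection{Lie manifolds and double spaces}\label{ss:lie}
Let $M$ be the interior of a compact manifold with corners $\overline M$. Let $\cG$ be a Hausdorff Lie groupoid over $\overline M$ with connected fibres, for which $M$ is invariant and $\cG_{|M}=M\times M$. Its target and source maps $\pi_L,\pi_R$ extend the two projections of $M\times M$. The sections of its Lie algebroid form a Lie algebra $\cV$ of vector fields tangent to the boundary faces. A metric on the algebroid makes $M$ a manifold of bounded geometry; see \cite{NWX,ALN}.

A \textbf{double space} is a compact manifold with corners $Z$ containing $\cG$ as a dense open subset, such that
\begin{itemize}
\item $\pi_L$, $\pi_R$ and the flip $(p,q)\mapsto(q,p)$ extend smoothly to $Z$;
\item the elements of $\cV$, acting on the left factor, extend to smooth vector fields on $Z$ tangent to its boundary faces.
\end{itemize}
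We fix such a $Z$ and refer to $Z\setminus\cG$ as the \textbf{side faces}. Let $\dot C^\infty(Z)$ be the space of smooth functions vanishing to infinite order there. The \textbf{small calculus} is $\Psi_c^*(\cG)+\dot C^\infty(Z)$. Here $\Psi_c^*(\cG)$ consists of the compactly supported kernels on $\cG$ that are classical conormal at the diagonal. Kernels are taken with respect to the Riemannian density.

We assume that $t\in C^\infty(\overline M)$, $\nu\in\cV$, $P\in\operatorname{Diff}_\cV^m$, and that the bundles extend to $\overline M$. The double space of $Y$ is
\[
Z_Y=\{t\circ\pi_L=t\circ\pi_R=0\}.
\]
It is a p-submanifold, because the left and right lifts of $\nu$ are transversal to it and tangent to the boundary.

For $q\in\partial\overline M$, the \textbf{normal operator} $P_q$ is the lift of $P$ to $\cG_q=\pi_R^{-1}(q)$, with domain $X_q=\cG_q\cap\{t\circ\pi_L\geq0\}$. If $p_j\to q$, the pointed fibres $\cG_{p_j}\cong(M,p_j)$ converge to $\cG_q$. Moreover, right translation identifies the fibres over points of the same orbit. Hence the limit operators are exactly the $P_q$ with $X_q\neq\emptyset$.

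\subsection{Examples}

\subsubsection*{Example (i): Corners, cusps and touching bodies}
By the relative isoperimetric inequality, \eqref{needle} holds if $\operatorname{vol}(B(p,r)\setminus\Omega)\geq cr^n$ for all $p\in\partial\Omega$ and $r\leq1$. This covers Lipschitz domains, domains whose complement is a finite union of closures of Lipschitz domains, and the cusps $\{|\xi|<|\eta|^2\}$ of \cite{FGS}. In the plane, \eqref{needle} holds for every bounded semialgebraic domain without isolated boundary points.

\subsubsection*{Example (ii): A needle}
Remove $\{x^2+y^2\leq z^4,\ z\geq0\}$ from the unit ball of $\R^3$. At $(s,0,s)$, the function $\delta$ is of order $s$ and the area in \eqref{needle} is $O(s^3)$. So \eqref{needle} fails.

\subsubsection*{Example (iii): Cones and edges}
Consider a b-, edge or $\phi$-structure on a manifold with boundary whose fibres at the singular boundary are connected and have non-empty boundary. The width is finite, so Theorem~\ref{small} applies to Laplace and Dirac operators. The half-space is not a manifold of the type considered in \cite{FGS}. It is included here, since near infinity it is conformal to a cylinder over a hemisphere.

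\section{Outline of the Construction}\label{s:outline}

Write $u^0$ for the extension of $u$ by zero outside $X$. Then
\begin{equation}\label{jump}
P(u^0)=(Pu)^0+J\gamma u,\qquad JU=\sum_{l<m}(J_lU)\otimes\delta^{(l)}(t),
\end{equation}
with differential operators $J_l$ on $Y$. As in \cite{See} and \cite[\S20.1]{Hor}, we shall put $\sC=\gamma GJ$. For this, $G$ has to invert $P$ only over $X$. That leaves much more freedom than inverting an extension of $P$.

A plane sector shows how the freedom can be used. In logarithmic polar coordinates the Laplacian becomes $-\partial_s^2-\partial_\theta^2$ on $\R\times[0,\alpha]$. After Fourier transformation in $s$, the Dirichlet Green function has poles at $\xi=ik\pi/\alpha$ for integers $k\neq0$. But
\[
\widehat G(\xi,\theta)=\frac{\operatorname{erf}(\xi)\cosh(\xi\theta)-\sinh(\xi|\theta|)}{2\xi}
\]
is also a fundamental solution of $\xi^2-\partial_\theta^2$, and it is entire and even in $\xi$. For $|\theta|\leq\alpha$ it differs from $e^{-\xi|\theta|}/2\xi$ by a rapidly decreasing term as $\operatorname{Re}\xi\to+\infty$ in any horizontal strip. So it defines a $\Psi$DO whose kernel decays faster than every exponential in $s$.

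In general we start with a parametrix. By \eqref{UC} and the duality argument of Lax \cite{Lax} and Malgrange \cite{Mal}, its error over $X$ can be made smaller than $\eps e^{-Ad}$ near infinity, for any $A$ and $\eps$. A Neumann series then gives decay at a rate close to $A$. To obtain all rates at once, we follow the series for one value of $A$ until its remainder is very small, and then switch to the next value. This resembles the Mittag-Leffler argument of Arens \cite{Are} for Fr\'echet algebras. Weighted Runge approximation for $\bar\partial$ and $\Delta$ on planar strips is used for a related purpose in \cite{DVV}.

We have no control over the derivatives of the small errors. It is essential that none is needed: the spectral radius of an error, acting on any of our spaces, is controlled by its weighted supremum alone (Lemmas~\ref{radius} and~\ref{radiusZ}).

\section{Constructing a Rapidly Decreasing Right Inverse}\label{s:inverse}

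Write $T\doteq T'$ if $(Tf)_{|X}=(T'f)_{|X}$ for all $f\in\cS(M)$. This relation is preserved by multiplication on the right. Let $\Pres$ be the space of operators with kernel in $\cS(M\times M)$. Its norms $[\,\cdot\,]_k$ are given by \eqref{norms} with $d(p,o)+d(q,o)$ in place of $d(p,q)$. Fix $\chi$ and $Q$ as in (A2), and put
\[
K_0=\chi(I-PQ)\in\Pfin^{-\infty},\qquad\text{so that}\quad PQ\doteq I-K_0 .
\]
This section proves the following result.

\begin{theorem}\label{inverse}
Suppose that no limit operator of $P^*$ has a non-zero shadow solution. Then $\cN(P^*)$ is a finite dimensional subspace of $\cS(M)$, and there is $R\in Q+\Prap^{-\infty}$ with $PR\doteq I-\Pi'$.
\end{theorem}

If $v$ is a distribution supported in $X$ and $P^*v=0$, then $v=K_0^*v$. Therefore
\begin{equation}\label{reg}
v\in\cS(M)',\quad\operatorname{supp}v\subset X,\quad P^*v=0\quad\Longrightarrow\quad v\in\cN(P^*).
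\end{equation}

\subsection{Runge approximation}
The first lemma will be applied to limit operators.

\begin{lemma}\label{runge}
Suppose $\cN(P^*)=0$. For $f\in C_c^\infty(M)$, $q\in M$ and $A,\eps>0$ there is $u\in C_c^\infty(M)$ with $|f-Pu|<\eps e^{-Ad(\cdot,q)}$ on $X$.
\end{lemma}

\begin{proof}
Consider the Banach space $e^{-Ad(\cdot,q)}C_0(X)$. A continuous functional on it is a measure $v$ on $X$ with $\int e^{-Ad(\cdot,q)}\,d|v|<\infty$. If $v$ annihilates $PC_c^\infty(M)_{|X}$, then $P^*v=0$ on $M$, so $v=0$ by \eqref{reg}. The Hahn--Banach theorem gives the claim.
\end{proof}

\begin{proposition}\label{approx}
Under the hypothesis of Theorem~\ref{inverse}, for all $A,\eps>0$ there are $S,K\in\Pfin^{-\infty}$ and $F\in C_c^\infty(M\times M)$ such that
\begin{equation}\label{smallK}
P(Q+S)\doteq I-K-F,\qquad |K(p,q)|\leq\eps e^{-Ad(p,q)}\ \text{ on }M\times M.
\end{equation}
\end{proposition}

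\begin{proof}
We first show that there is $r$ with the following property. For each $q$ with $d(q,o)\geq r$ there is $u_q$, supported in $B(q,r)$, such that $\|u_q\|_{C^{m+1}}\leq r$ and
\begin{equation}\label{uq}
|K_0(\cdot,q)-Pu_q|\leq\eps e^{-Ad(\cdot,q)}\quad\text{on }X.
\end{equation}
Otherwise choose for each $r=j$ a point $q_j$ where this fails. Then $d(q_j,X)\leq1$, since else $u_{q_j}=0$ would do. Pass to a limit along nearby points of $X$. We may assume that $q_j$ converges to $q_\infty\in M_\infty$ and $K_0(\cdot,q_j)$ to some $f\in C_c^\infty(M_\infty)$. Apply Lemma~\ref{runge} to $P_\infty$, $f$, $q_\infty$ and $\eps/2$, and transplant the resulting $u$ to $M$ by $\iota_j$. The transplants have supports of bounded radius and bounded $C^{m+1}$ norms. They satisfy \eqref{uq} for large $j$, because only a fixed compact subset of $M_\infty$ is involved. This is a contradiction.

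Mollify the $u_q$ at one fixed small scale. They are then supported in $B(q,r+1)$, are bounded in every $C^k$ uniformly in $q$, and satisfy \eqref{uq} with $2\eps$. Let $(\psi_i)$ be a uniform partition of unity with $\operatorname{supp}\psi_i\subset B(q_i,\eta)$, and set
\[
S(p,q)=\sum_{d(q_i,o)\geq r}u_{q_i}(p)\psi_i(q),\qquad T=K_0-PS.
\]
(For bundles, use a local frame at $q_i$ in the second variable.) Both kernels lie in $\Pfin^{-\infty}$. The kernel $K_0$ is uniformly Lipschitz and has finite propagation. So for small $\eta$ we have $|T(p,q)|\leq3\eps e^{-Ad(p,q)}$ whenever $p\in X$ and $d(q,o)\geq r+1$.

Choose $\theta\in C_c^\infty(M;[0,1])$ equal to $1$ on $B(o,r+1)$. Choose a cutoff $\chi_1$, a function of $t$ with values in $[0,1]$, equal to $1$ on $X$ and supported in $\{t>-\eta_1\}$. Put $F=T\theta$ and $K=\chi_1T(1-\theta)$. Then $P(Q+S)\doteq I-T\doteq I-K-F$. Since $T$ is uniformly Lipschitz and has finite propagation, $|K|\leq4\eps e^{-Ad}$ for small $\eta_1$. Now replace $\eps$ by $\eps/4$.
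\end{proof}

\subsection{Summing the errors}

\begin{lemma}\label{radius}
For each $k$ there are $A_k,\eps_k>0$ such that every $K\in\Pfin^{-\infty}$ with $|K|\leq\eps_ke^{-A_kd}$ satisfies
\[
\|K^NT\|_l\leq C_K2^{-N}\|T\|_l\qquad(l\leq k,\ N\geq0,\ T\in\Prap^{-\infty}).
\]
\end{lemma}

\begin{proof}
Let $|T|_l$ be the norm \eqref{norms} with only the terms $a=0$. By the triangle inequality for $d$,
\[
|KT|_l\leq\eps_k\Big(\sup_p\int e^{(k-A_k)d(p,p')}\,dp'\Big)|T|_l .
\]
By (A1) we can choose $A_k$ and then $\eps_k$ so that the factor is at most $1/2$. Left derivatives of $KT$ fall on $K$, so $\|KT\|_l\leq C_K|T|_l$. Use this last estimate for the leftmost factor of $K^N$ only.
\end{proof}

\begin{proposition}\label{sum}
Under the hypothesis of Theorem~\ref{inverse} there are $R_0\in Q+\Prap^{-\infty}$ and $F\in\Pres$ with $PR_0\doteq I-F$.
\end{proposition}

\begin{proof}
For $j\geq1$ let $S_j,K_j,F_j$ be given by Proposition~\ref{approx} for $A_j,\eps_j$, and put $Q_j=Q+S_j$. We use only the following facts about left multiplication on the Fr\'echet space $\fS=\Prap^{-\infty}$.
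\begin{enumerate}
\item[(S1)] Each $K_j$ is bounded in each norm $\|\cdot\|_k$. Each $Q_j$ is bounded from $\|\cdot\|_{k+k_0}$ to $\|\cdot\|_k$, with $k_0$ independent of $j$ and $k$.
\item[(S2)] $\|K_j^NT\|_l\leq C_{K_j}2^{-N}\|T\|_l$ for $l\leq j$.
\end{enumerate}
For positive integers $N_j$, to be chosen, let $T_0=I$ and
\[
T_j=K_j^{N_j}T_{j-1},\qquad B_j=I+K_j+\dots+K_j^{N_j-1}.
\]
By \eqref{smallK},
\begin{equation}\label{tele}
PQ_jB_jT_{j-1}\doteq T_{j-1}-T_j-F_jB_jT_{j-1}.
\end{equation}
By (S2), $B_j$ is bounded in $\|\cdot\|_{j-1}$ independently of $N_j$. Since $F_j$ has compact support, there are constants $C_j\geq1$, independent of all the $N_i$, with
\[
\|Q_jB_jT\|_k+[F_jB_jT]_k\leq C_j\|T\|_{j-1}\qquad\text{for }k\leq j-1-k_0.
\]
Now choose $N_1,N_2,\dots$ in turn so large that
\[
C_{j+1}\|T_jT\|_j\leq2^{-j}\|T\|_{j}\qquad(T\in\fS),
\]
and so that the same inequality holds with $\|\cdot\|_l$ on both sides for every $l\leq j$. This is possible by (S1) and (S2), because $T_{j-1}$ is fixed when $N_j$ is chosen. Enlarging the $C_j$ beforehand, we may also assume the sharper form
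\[
\|Q_jB_jT\|_k+[F_jB_jT]_k\leq C_j\|T\|_{k+k_0}\qquad\text{for }k+k_0\leq j-1,
\]
which follows from (S1) and (S2) in the same way. Thus for fixed $k$ and all $j>k+k_0+1$,
\[
\|Q_jB_jT_{j-1}T\|_k+[F_jB_jT_{j-1}T]_k\leq2^{1-j}\|T\|_{k+k_0}.
\]
Hence, for every $T\in\fS$, the series
\begin{equation}\label{W}
W(T)=\sum_{j\geq1}Q_jB_jT_{j-1}T
\end{equation}
converges in $\fS$, the series $\sum_jF_jB_jT_{j-1}T$ converges in $\Pres$, and $T_jT\to0$. Put $R_0=Q+W(K_0)$ and $F=\sum_jF_jB_jT_{j-1}K_0$. Multiplying \eqref{tele} by $K_0$ and summing gives $PW(K_0)\doteq K_0-F$, so $PR_0\doteq I-F$.
\end{proof}

\subsection{Removing the residual term; proof of Theorem~\ref{inverse}}
Write $F=F'+F''$, where $F'\in C_c^\infty(M)\otimes C_c^\infty(M)$ has finite rank and $F''$ has $L^2$ operator norm less than $1$. Then
\[
(I-F'')^{-1}=I+F''+F''(I-F'')^{-1}F''\in I+\Pres.
\]
The operator $R_1=R_0(I-F'')^{-1}$ lies in $R_0+\Pres$ and satisfies $PR_1\doteq I-\Gamma$. Here $\Gamma=F'(I-F'')^{-1}$ is a finite sum $\sum_i\langle\cdot,g_i\rangle f_i$ with $f_i,g_i\in\cS(M)$.

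For $v\in\cN(P^*)$ and $f\in\cS(M)$ we have $\langle f-\Gamma f,v\rangle=\langle PR_1f,v\rangle=0$. So $v=\Gamma^*v$ lies in the span of the $g_i$. This proves the first assertion, and it shows that $\Pi'\Gamma=\Pi'$.

The subspace $P\cS(M)+\{f\in\cS(M):f_{|X}=0\}$ contains $(I-\Gamma)\cS(M)$, which is closed and of finite codimension. Hence it is closed. By \eqref{reg} its annihilator is $\cN(P^*)$. Thus there are $u_i\in\cS(M)$ with $Pu_i=f_i-\Pi'f_i$ on $X$. Put
\[
R=R_1+\sum_i\langle\cdot,g_i\rangle u_i\ \in\ R_0+\Pres .
\]
Then $PR\doteq I-\Pi'\Gamma=I-\Pi'$. \qed

\section{Calder\'on Projectors}\label{s:cald}

\subsection{The fundamental solution}

\begin{proof}[Proof of Theorem~\ref{fund}]
Assume \eqref{UC}. Apply Theorem~\ref{inverse} to $P$, and to $P^*$ with the parametrix $Q^*$. We obtain $R$ and $R'$ with $PR\doteq I-\Pi'$ and $P^*R'\doteq I-\Pi$. Then $L=(R')^*$ lies in $Q+\Prap^{-\infty}$, and $LPu=u-\Pi u$ for $u\in\cS(M)$ supported in $X$. Put
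\begin{equation}\label{G}
T=\chi(I-PL)=K_0-\chi P(L-Q)\in\Prap^{-\infty},\qquad G=L+RT.
\end{equation}
Then $G\in Q+\Prap^{-\infty}$. Since $\Pi'\chi=\Pi'$ and $\Pi'P=0$, we have $\Pi'T=\Pi'$. So
\[
PG\doteq PL+T-\Pi'T\doteq I-\Pi',
\]
which is \eqref{right}. If $u$ is supported in $X$, then $TPu=\chi P\Pi u=0$. Hence $GPu=LPu$, which is \eqref{left}.

Conversely, suppose that $G$ exists. Let $u$ be a shadow solution of a limit operator $P_\infty$, and let $p\in M_\infty$. Choose cutoffs $\theta_r$, bounded in $C_b^\infty$, equal to $1$ on $B(p,r)$ and supported in $B(p,r+1)$. Let $u_j$ be the transplant of $\theta_ru$ by $\iota_j$. It is supported in $X$, so
\[
u(p)=(GPu_j)(\iota_jp)+(\Pi u_j)(\iota_jp).
\]
As $j\to\infty$, the last term tends to $0$ because $\Pi\in\Pres$. Also, $Pu_j$ differs from the transplant of $[P_\infty,\theta_r]u$ by a term that tends to $0$ in $C_b^\infty$. The section $[P_\infty,\theta_r]u$ is supported at distance at least $r$ from $p$, and its $L^1$ norm grows at most exponentially in $r$. The decay of the kernel of $G$ now gives $|u(p)|\leq Ce^{-r}$ for all large $r$. So $u=0$.

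By \eqref{right}, $G^*P^*v=v-\Pi'v$ for $v\in\cS(M)$ supported in $X$. The same argument therefore applies to $P^*$.
\end{proof}

\subsection{Construction of the projector}

\begin{proof}[Proof of Theorem~\ref{main}]
With $G$ from \eqref{G} and $J$ from \eqref{jump}, put
\[
\cK U=(GJU)_{|X\setminus Y},\qquad\sC=\gamma\cK.
\]
The contribution of $Q$ is described by (A3). The kernel of $(G-Q)J$ is obtained from that of $G-Q\in\Prap^{-\infty}$ by differentiating and restricting the second variable to $Y$. So it satisfies the estimates \eqref{norms}. This gives the mapping properties of $\cK$, the inclusion $\sC_{kl}\in\Prap^{k-l}(Y)$, and (ii).

By continuity, \eqref{right} holds in the interior of $X$ for $f$ in any weighted Sobolev space. Take $f=JU$. It vanishes in the interior of $X$, and $\Pi'JU=0$ because the elements of $\cN(P^*)$ vanish to infinite order at $Y$. Hence $P\cK U=0$. So $\sC U$ is the boundary data of a solution in the required space.

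The operator $GP-I+\Pi$ is bounded on every weighted $L^2$ space. So \eqref{left} extends to all elements of these spaces that are supported in $X$. If $Pu=0$ on $X$, with $u$ in $\cF_w(X)$ or $wH^s(X)$, apply it to $u^0$. By \eqref{jump},
\begin{equation}\label{repr}
\cK\gamma u=u-\Pi(u^0).
\end{equation}
This proves (iii). Since $\gamma\Pi=0$, it also gives $\sC\gamma u=\gamma u$, which completes the proof of (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bvp}]
(i) If $Pu=0$ and $\sC\gamma u=0$, then $\gamma u=0$, so $u^0\in\cN(P)$. The range of $P$ annihilates $\cN(P^*)$ by integration by parts. Conversely, let $f\in wH^{s-m}(X)$ annihilate $\cN(P^*)$. Extend it to $\tilde f\in wH^{s-m}(M)$ and put $u_0=(G\tilde f)_{|X}$. Then $u=u_0-\cK\gamma u_0$ satisfies $Pu=f$ and $\sC\gamma u=0$.

(ii) In \eqref{repr}, approximate $\gamma u$ in $\cH_w^s$ by compactly supported smooth data. The operator $\cK$ maps such data to solutions in $\cS(X)$.

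(iii) The projection $\cK\sC\gamma$ gives a splitting $wH^s(X)=\ker(\sC\gamma)\oplus\cK\sC\cH_w^s$. On the second summand $P$ vanishes, and $\gamma$ is an isomorphism onto $\sC\cH_w^s$. So $(P,B\gamma)$ is triangular, and its diagonal entries are the operator in (i) and the restriction of $B$ to $\sC\cH_w^s$.
\end{proof}

\begin{remark}\label{poly}
Sections~\ref{s:inverse} and~\ref{s:cald} use only that $e^d$ is a submultiplicative unbounded increasing function of $d$ with a uniformly integrable negative power. If $M$ has uniformly polynomial volume growth, they therefore hold with $1+d$ in place of $e^d$, for weights with $w(p)\leq C(1+d(p,q))^Aw(q)$.

For fibred cusps this version of \eqref{UC} follows from the assumption of \cite{FGS}. That assumption says that the normal families $N(P)(\mu)$ and $N(P^*)(\mu)$ are injective on $H_0^m$ of the fibre for all real $\mu$. They have closed range, so they have left inverses depending smoothly on $\mu$. Hence the Fourier transform of a polynomially bounded shadow solution of a limit operator vanishes.
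\end{remark}

\section{The Projector in the Small Calculus}\label{s:small}

We now work in the setting of Section~\ref{ss:lie}, and choose $Q\in\Psi_c^{-m}(\cG)$, so that $K_0\in C_c^\infty(\cG)$. The distance $d$ extends to a continuous proper function on $\cG$, namely the distance to the diagonal within the fibres. We need to control derivatives transversal to the front faces, which the norms \eqref{norms} do not see.

\subsection{Two lemmata}

\begin{lemma}\label{approxZ}
In Proposition~\ref{approx} one can take $S,K\in C_c^\infty(\cG)$.
\end{lemma}

\begin{proof}
For $q\in\partial\overline M$, apply Lemma~\ref{runge} to $P_q$ and the restriction of $K_0$ to $\cG_q$. Extend the resulting section to $S_q\in C_c^\infty(\cG)$. If $X_q=\emptyset$, take $S_q=0$. The set
\[
\{t\circ\pi_L\geq0,\ |K_0-PS_q|\geq\eps e^{-Ad}\}\subset\cG
\]
is compact and misses $\cG_q$. So it misses $\pi_R^{-1}(U_q)$ for some neighbourhood $U_q$ of $q$.

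Choose a finite partition of unity $\theta+\sum\psi_i=1$ on $\overline M$ with $\theta\in C_c^\infty(M)$ and $\operatorname{supp}\psi_i\subset U_{q_i}$. Put
\[
S=\sum S_{q_i}\psi_i,\qquad F=K_0\theta,\qquad K=\chi_1\sum(K_0-PS_{q_i})\psi_i ,
\]
with $\chi_1$ as in the proof of Proposition~\ref{approx}. The last sum is smaller than $\eps e^{-Ad}$ where $t\circ\pi_L\geq0$. By compactness this persists on the support of $\chi_1$ if $\eta_1$ is small.
\end{proof}

For the second lemma we write kernels as averages of flows, an idea used by Androulidakis and Skandalis \cite{AS} for singular foliations. Let $V_1,\dots,V_b$ generate $\cV$ over $C^\infty(\overline M)$. For $\tau$ in the unit ball $\mathbb B\subset\R^b$, let $\Phi_\tau$ be the time one flow of $\sum\tau_iV_i$. It acts on $\overline M$, and on $Z$ through the left factor. It preserves $\cG$ and hence the side faces. For $\tau\in\mathbb B^N$, let $\Phi_\tau$ be the composition of the $N$ flows. By compactness and induction on $N$, there are constants $\Lambda_k$ with
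\begin{equation}\label{flow}
\|T\circ\Phi_\tau\|_{C^l(Z)}\leq\Lambda_k^N\|T\|_{C^l(Z)}\qquad(l\leq k,\ \tau\in\mathbb B^N).
\end{equation}

Let $\mu$ be a probability measure with smooth density, compactly supported in $\mathbb B$ and positive at $0$. After shrinking the $V_i$, the map $(p,\tau)\mapsto(p,\Phi_\tau p)$ extends to a fibrewise submersion $\overline M\times\mathbb B\to\cG$. So the operator $u\mapsto\int u\circ\Phi_\tau\,d\mu(\tau)$ has a kernel $h_1\in C_c^\infty(\cG)$ with $h_1\geq0$. It is positive on the diagonal, hence bounded below on $\{d\leq3\sigma\}$ for some $\sigma>0$. The kernel $h_N$ of its $N$th power satisfies
\begin{equation}\label{chain}
h_N\geq c^N\quad\text{on }\{d<\sigma(N+1)\}
\end{equation}
for some $c>0$. To see this, cut a minimizing geodesic into $N$ pieces of length at most $2\sigma$, and integrate only over balls of radius $\sigma/2$ around the division points.

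\begin{lemma}\label{radiusZ}
Left multiplication by $K\in C_c^\infty(\cG)$ preserves $\dot C^\infty(Z)$ and is bounded in every norm $C^l(Z)$. For each $k$ there are $A_k,\eps_k>0$ such that $|K|\leq\eps_ke^{-A_kd}$ implies
\[
\|K^iT\|_{C^l(Z)}\leq C_K2^{-i}\|T\|_{C^l(Z)}\qquad(l\leq k,\ i\geq0).
\]
\end{lemma}

\begin{proof}
Embed the bundles in trivial ones, so that kernels are matrices of functions. Let $(\psi_N)_{N\geq1}$ be a smooth partition of unity on $\cG$ subordinate to the sets $\{\sigma(N-2)<d<\sigma(N+1)\}$. Then $K$ is the finite sum $\sum_N(\psi_NK/h_N)\,h_N$. Therefore
\[
(KT)(z)=\sum_N\int_{\mathbb B^N}a_N(\pi_Lz,\tau)\,T(\Phi_\tau z)\,d\mu^{\otimes N}(\tau),\qquad
a_N(p,\tau)=\frac{\psi_NK}{h_N}(p,\Phi_\tau p).
\]
The $a_N$ are smooth on $\overline M\times\mathbb B^N$. This proves the first assertion.

By \eqref{chain}, $|a_N|\leq\eps_kc^{-N}e^{-A_k\sigma(N-2)}$. Apply the Leibniz rule and \eqref{flow}, and separate the terms in which no derivative falls on $a_N$. For $l\leq k$ we get
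\[
\|KT\|_{C^l}\leq C\eps_ke^{2A_k\sigma}\sum_N\big(\Lambda_kc^{-1}e^{-A_k\sigma}\big)^N\|T\|_{C^l}+C_K\|T\|_{C^{l-1}}.
\]
Here $C$ depends only on $k$, and the last term is absent for $l=0$. Choose $A_k$ so that the series converges, and then $\eps_k$ so that the coefficient of $\|T\|_{C^l}$ is at most $1/4$. When this inequality is iterated, the last term can be taken at most $l$ times. So $\|K^iT\|_{C^l}\leq C_K'(1+i)^l4^{-i}\|T\|_{C^l}$.
\end{proof}

\subsection{Proof of Theorem~\ref{small}}
Let $\fS=\Prap^{-\infty}\cap\dot C^\infty(Z)$, with the norms $\|T\|_k+\|T\|_{C^k(Z)}$. This Fr\'echet space is closed under adjoints and under composition with $\cV$-differential operators.

The operator $Q$ acts on $\fS$ from the left with a fixed loss of derivatives. Indeed, in the exponential coordinates given by local frames of $\cV$, it is a finite sum of operators $u\mapsto\int\kappa(p,\tau)u(\Phi_\tau p)\,d\tau$. Here $\kappa$ is smooth in $p\in\overline M$, with values in compactly supported distributions of fixed order in $\tau$.

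Next, $\Pres\subset\fS$. By \eqref{chain}, each $p$ with $d(p,o)\leq\sigma N$ equals $\Phi_\tau o$ for some $\tau\in\mathbb B^N$. The maps $\Phi_\tau^{\pm1}$ distort $k$-jets by at most $C_k^N$. This holds both for covariant derivatives and for derivatives in charts of $\overline M$, and at the point $o$ the two are comparable. So at $p$ they are comparable up to a factor $C_k'e^{C_k'd(p,o)}$. Hence a kernel in $\cS(M\times M)$ is smooth on $\overline M^2$ and vanishes to infinite order at the boundary. Its pull-back to $Z$ lies in $\dot C^\infty(Z)$, because $(\pi_L,\pi_R)$ maps the side faces into that boundary.

Now repeat the proof of Proposition~\ref{sum} in this space $\fS$, with $S_j$ and $K_j$ from Lemma~\ref{approxZ}. Properties (S1) and (S2) hold by Lemmas~\ref{radius} and~\ref{radiusZ}. So the map $W$ of \eqref{W} preserves $\fS$. Since $R\in R_0+\Pres$, we obtain $R-Q\in\fS$, and
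\[
RT\in QT+W(K_0T)+\Pres\subset\fS\qquad\text{for }T\in\fS.
\]
The same holds for $R'$, so $L-Q\in\fS$. By \eqref{G}, $G-Q\in\fS$.

It follows that the kernel of $\gamma(G-Q)J$ is smooth on $Z_Y$ and vanishes to infinite order at the side faces. The kernel of $\gamma QJ$ is compactly supported in $\cG\cap Z_Y$. It is conormal at the diagonal by (A3), applied in the fibres $\cG_q$ with $q\in\overline M$ as a smooth parameter; compare \cite[\S6.1]{FGS}.

Finally, the kernel of $PG-I+\Pi'$ vanishes where $t\circ\pi_L>0$, and that of $GP-I+\Pi$ vanishes where $t\circ\pi_R>0$. These differential identities and the bounds \eqref{norms} extend by continuity to the fibres over $\partial\overline M$. There the kernels of $\Pi$ and $\Pi'$ vanish. So the normal operators $G_q$ satisfy \eqref{right} and \eqref{left} for $P_q$. By the proof of Theorem~\ref{main}, $\sC_q=\gamma G_qJ_q$ is a Calder\'on projector for $P_q$. \qed

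\section{Semialgebraic Domains}\label{s:alg}

We use the notation of Section~\ref{ss:euclid}, with $\Omega$ semialgebraic.

\begin{proposition}\label{width}
The manifold $X$ has finite width if and only if $\Omega$ has no inward needles.
\end{proposition}

\begin{proof}
Suppose that the width is finite, and let $x\in\Omega$. If $\delta(x)<\rho_0(x)/3$, a nearest boundary point is the centre of a box of size $\delta(x)$. Otherwise $\rho(x)$ is comparable to $\delta(x)$. In that case join $x$ to some $p\in Y$ by a path of bounded length in $X$. Since $\log\rho$ is Lipschitz, \eqref{rho} gives $|x-p|\leq C\delta(x)$ and $r(p)\geq c\,\delta(x)$. In both cases the graph of a box provides the area required in \eqref{needle}.

Conversely, assume \eqref{needle}, and suppose that $d(x_j,Y)\to\infty$ for some $x_j\in\Omega$. Let $f$ be the product of the distinct irreducible factors of the polynomials in a description of $\Omega$. Then $\partial\Omega\subset\{f=0\}$. Put
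\[
\Omega_j=(\Omega-x_j)/\delta(x_j),\qquad f_j(y)=c_jf(x_j+\delta(x_j)y),
\]
where $c_j>0$ gives the coefficient vector of $f_j$ norm one. Lengths in the metric $\rho_0^{-2}|dx|^2$ are unchanged by this rescaling.

Pass to a subsequence such that $f_j\to f_\infty\neq0$, and such that $\dist(\cdot,\R^n\setminus\Omega_j)$ converges locally uniformly to $\dist(\cdot,\Sigma)$ for a closed set $\Sigma$. Then $\dist(0,\Sigma)=1$. Let $O$ be the component of $\R^n\setminus\Sigma$ containing $0$. Each point of $\partial O$ is a limit of points of $\partial\Omega_j$, so $f_\infty$ vanishes on $\partial O$.

Choose orthonormal coordinates $(y',y_n)$ in which the top degree parts of $f$ and $f_\infty$ do not vanish at $(0,1)$. Since $f$ is squarefree, the discriminant $\Delta_j(y')$ of $f_j$ with respect to $y_n$ is a non-zero polynomial of bounded degree. After normalizing and passing to a subsequence, $\Delta_j\to\Delta_\infty\neq0$. The algebraic set
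\[
\Theta=\{y:f_\infty(y)=0,\ \Delta_\infty(y')=0\}
\]
has finite fibres over $\{\Delta_\infty=0\}$, so $\dim\Theta\leq n-2$.

\emph{Case 1: $\partial O\subset\Theta$.} The set $\R^n\setminus\Theta$ is connected, so it lies in $O$. Hence $\Sigma\subset\Theta$. The sets $\partial\Omega_j\cap B(0,\Lambda)$ therefore lie in shrinking neighbourhoods of a compact part of $\Theta$. Their projections to the $n$ coordinate hyperplanes have measure tending to $0$. Almost every line parallel to a coordinate axis meets $\partial\Omega_j$ in at most $\deg f$ points. By the area formula, $\operatorname{vol}_{n-1}(\partial\Omega_j\cap B(0,\Lambda))\to0$. This contradicts \eqref{needle}.

\emph{Case 2: there is $b\in\partial O$ with $\Delta_\infty(b')\neq0$.} Choose a complex ball $U$ centred at $b'$ such that $\Delta_\infty\neq0$ on $\overline U$, and let $U_\R=U\cap\R^{n-1}$. For large $j$, the roots of $f_j(z,\cdot)$ are holomorphic functions of $z\in U$ with disjoint graphs. A root that is real at one point of $U_\R$ agrees there with its conjugate root, so it is real on all of $U_\R$. Each root belongs to exactly one irreducible factor of $f_j$. Thus every factor has constant sign on each real graph, and each real graph lies either inside or outside $\Omega_j$.

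Choose $\lambda>|b_n|+2$ so that $f_\infty\neq0$ on $\overline U\times\{|\zeta|=\lambda\}$. The same then holds for $f_j$ when $j$ is large. So a root of modulus less than $\lambda$ at one point is bounded by $\lambda$ on all of $U$.

Choose $a\in O$ close to $b$, and $\eps\in(0,1)$ such that the complex ball of radius $2\eps$ around $a'$ lies in $U$ and
\[
D=\{|y'-a'|\leq\eps,\ |y_n-a_n|\leq\eps\}\subset O.
\]
For large $j$ we have $D\subset\Omega_j$. The cylinder $U_\R\times(-\lambda,\lambda)$ contains a point of $\partial\Omega_j$ near $b$. So it contains a real graph that lies outside $\Omega_j$. Over $\{|y'-a'|\leq\eps\}$, such a graph passes entirely below or entirely above $D$. After passing to a subsequence and reflecting, we may assume that one passes below $D$. Let $h_j$ be the highest of these. The connected set
\[
\{|y'-a'|<\eps,\ h_j(y')<y_n<a_n+\eps\}
\]
contains $a$ and no point of $\partial\Omega_j$, so it lies in $\Omega_j$. Since $|h_j|\leq\lambda$ on $U$, property $(*)$ shows that $p_j=(a',h_j(a'))$ is the centre of a box whose size is bounded below independently of $j$.

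Join $0$ to $a$ by a fixed path in $O$, and then descend vertically to $p_j$. This path has bounded Euclidean length. We claim that the function $\rho_0$ of $\Omega_j$ is bounded below on it, uniformly in $j$. On a fixed neighbourhood of $p_j$ this follows from \eqref{rho} and the Lipschitz property. On the rest it follows from $\rho_0\geq\delta$, since the $h_j$ are uniformly Lipschitz on $\{|y'-a'|\leq\eps\}$. So $d(x_j,Y)$ is bounded, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alg}]
Proposition~\ref{width} and Lemma~\ref{const} show that (a) implies \eqref{UC} for every $\rho^mP$, and hence (b). Clearly (b) implies (c).

Assume (c). The semialgebraic set $\partial\Omega$ separates $\R^n$, so it has dimension $n-1$, and therefore $Y\neq\emptyset$. Let $w$ be a weight comparable to $e^{-d(\cdot,Y)}$. Then $\cF_w(Y)=\cF_1(Y)$. By (c), the harmonic functions in $\cF_w(X)$ and those in $\cF_1(X)$ have the same boundary data. In particular $\gamma1=\gamma u$ for some harmonic $u\in\cF_w(X)$. Unique continuation gives $u=1$. So $w$ is bounded below on $X$, which means that the width is finite. Proposition~\ref{width} now gives (a).
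\end{proof}

\appendix
\section{Background on Bounded Geometry}

Bounded geometry means that the injectivity radius is positive and that the curvature and all its covariant derivatives are bounded. Facts (A1) and (A2) follow from \cite[Appendix 1]{Shu} and the local parametrix construction.

\medskip
\noindent\textbf{(A1)} For large $A$, $\sup_p\int_Me^{-Ad(p,q)}\,dq<\infty$, and the same holds for integrals over $Y$. At each small scale there is a uniformly locally finite partition of unity that is bounded in $C_b^\infty$.

\medskip
\noindent\textbf{(A2)} The space $\Pfin^*$ is a filtered $*$-algebra which acts on $\cF_w$ and on the scale $wH^s$. Operators of order at most $0$ map $C_b^{k+k_0}$ to $C_b^k$ for a fixed $k_0$. By (A1), $\Prap^*$ is also a filtered $*$-algebra acting on $\cF_w$ and $wH^s$, and $\Prap^{-\infty}$ and $\Pres$ are ideals in it.

After rescaling $t$ and $\nu$, $P$ is uniformly elliptic on $\{t>-1\}$. Let $\chi$ be a smooth function of $t$, equal to $1$ for $t\geq-1/4$ and to $0$ for $t\leq-1/2$. There is $Q\in\Pfin^{-m}$ such that $\chi(I-PQ)$ and $\chi(I-P^*Q^*)$ lie in $\Pfin^{-\infty}$. Its propagation can be made arbitrarily small, and we take it to be at most $1$. In the setting of Section~\ref{ss:lie} the same construction works in $\Psi_c^*(\cG)$; see \cite{NWX}.

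\medskip
\noindent\textbf{(A3)} Near $Y$, the operator $Q$ is a parametrix of a differential operator, so it has the transmission property. By \cite{See} and \cite[Theorem 18.2.17 and \S20.1]{Hor}, the following hold locally.
\begin{itemize}
\item For smooth $U$, the section $(QJU)_{|X\setminus Y}$ extends smoothly to $X$.
\item This map is continuous from $\bigoplus_kH^{s-k-1/2}(Y)$ to $H^s(X)$ for $s\geq m$.
\item The operator $\gamma QJ$ is a matrix of classical $\Psi$DOs of orders $k-l$, with the principal symbol described in Theorem~\ref{main}(ii).
\end{itemize}
Each estimate involves only finitely many symbol seminorms, and the construction preserves smooth dependence on parameters. Since $Q$ has finite propagation, the statements hold uniformly on $M$ and with arbitrary weights.

\medskip
\noindent\textbf{(A4)} Suppose a Riemannian manifold with boundary is covered by charts of a fixed size in which the transition maps, the metric and its inverse are bounded in $C^\infty$. The flow of a uniformly transversal $C_b^\infty$ vector field gives a uniform collar. Gluing two copies along it, and extending the metric and the coefficients by Seeley's reflection method, makes the manifold a domain of bounded geometry in its double. The distance of the double is comparable to the intrinsic distance. Compare \cite[\S2]{AGN1}.

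\end{document}
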